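\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Kt}{\mathit{Kt}}
\newcommand{\KS}{\mathit{KS}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\BPP}{\mathrm{BPP}}
\newcommand{\NISZK}{\mathrm{NISZK}}
\newcommand{\SUCC}{\mathrm{SUCC}}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ppoly}{\mathrm{P}/\mathrm{poly}}
\newcommand{\proj}{\le_{\mathrm{proj}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[One query to the set of random strings]{One query to the set of random strings:\\ completeness under projections}
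\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polynomial-size circuits can solve the halting problem by asking polynomially many questions about Kolmogorov complexity. With a single question, they were known to reach only non-interactive statistical zero knowledge. We show that a single question suffices for the halting problem, and that no computation is needed to form it.

Every computably enumerable set reduces to the set of strings whose complexity is below half their length by a nonuniform polynomial-size \emph{projection}: each bit of the query is a constant, an input bit, or a negated input bit. This holds for every universal machine, and it tolerates additive error $N^{1-\varepsilon}$ on queries of length $N$. The same construction shows that the $\Kt$-random strings are complete for $\EXP$, and the $\KS$-random strings for $\PSPACE$, under projections. The threshold $N/2$ can be replaced by any threshold between $N^{\delta}$ and $N-N^{\delta}$. For the halting problem, this range and the error tolerance are essentially optimal.
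\end{abstract}

\maketitle

\section{Introduction}

Allender, Buhrman, Kouck\'y, van Melkebeek and Ronneburger \cite{power} found that sets of random strings are powerful oracles. For a complexity measure $M$, write $R_M[N/2]$ for the set of strings $y$ with $M(y)\ge |y|/2$. They considered ordinary Kolmogorov complexity $C$, Levin's time-bounded measure $\Kt$, and the space-bounded measure $\KS$. With $\mathrm{CE}$ denoting the computably enumerable sets, they proved
\begin{equation}\label{eq:tt}
\mathrm{CE}\le^{\Ppoly}_{tt}R_C[N/2],\qquad
\EXP\le^{\Ppoly}_{tt}R_{\Kt}[N/2],\qquad
\PSPACE\le^{\Ppoly}_{tt}R_{\KS}[N/2].
\end{equation}
These reductions use the oracle to break a pseudorandom generator. Each query gives only a small statistical advantage, and the answer is decoded from many of them.

Much of the later work asks what survives when the reductions in \eqref{eq:tt} are restricted. One restriction is uniformity. Allender, Buhrman, Friedman and Loff \cite{abfl} studied the conjecture that uniform truth-table reductions which exist for every universal machine capture exactly $\BPP$. They proved a $\Ppoly$ upper bound for a time-bounded version of this class. Hirahara later refuted the conjecture unless the exponential hierarchy collapses \cite{hirahara}. Milovanov showed that the existence of a polynomial-time Turing reduction from the halting problem depends on the universal machine \cite{mil1,mil2}.

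The other natural restriction is to allow only one query. Here the known results are far weaker than \eqref{eq:tt}. To our knowledge, the strongest are those of Allender, Gouwar, Hirahara and Robelle \cite{aghr}. They give hardness for $\NISZK$ (non-interactive statistical zero knowledge) under $\Ppoly$ many-one reductions, and for its logspace version under projections. There was also some evidence that one query cannot do much more. A decidable problem has an honest \emph{randomized} many-one reduction to approximating Kolmogorov complexity if and only if it is in $\NISZK$ \cite{aht}; see also \cite{ss}. For nonuniform reductions this leaves an enormous range of possibilities.

\medskip
\noindent\textbf{Question:} \emph{Does a single query to the random strings stop near zero knowledge, or does it reach the halting problem?}
\medskip

It reaches the halting problem, even under projections.

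\begin{theorem}\label{thm:intro}
Fix any universal machine and any $\varepsilon>0$. For every computably enumerable set $L$ there are projections $\pi_n:\bits^n\to\bits^N$, with $N=n^{O(1)}$, such that
\begin{align*}
x\in L&\implies C(\pi_n(x))\le N/2-N^{1-\varepsilon},\\
x\notin L&\implies C(\pi_n(x))\ge N/2+N^{1-\varepsilon}.
\end{align*}
The same holds for prefix complexity $K$. It also holds for $\Kt$ when $L\in\EXP$, and for $\KS$ when $L\in\PSPACE$.
\end{theorem}

Thus all three statements in \eqref{eq:tt} hold under projections. We in fact characterize the sets reducible to each of these oracles, and find that whatever a polynomial-size circuit can do with arbitrarily many adaptive queries, a projection can do with one.

One consequence may be unexpected. The set $\{y:C(y)<|y|/2\}$ is a standard example of a simple set in the sense of Post, so no computable many-one reduction maps the halting problem to it. Nevertheless the two sets are \emph{isomorphic}, by a bijection that is computed and inverted by nonuniform polynomial-size circuits of depth three.

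The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:entropy} shows that \emph{every} function $f:\bits^n\to\bits$ has a random projection $Y$ of polynomial length such that the entropy of $Y(x)$ determines $f(x)$, with an inverse-polynomial gap. We first write $f(x)$ as the parity of $q=O(\log n)$ table entries, each at a uniformly distributed address of polynomial length. We then show that the entropy of a single sample detects the parity of $q$ entries, with gap $2^{-O(q)}$.
\item Section~\ref{sec:complete} passes from entropy to Kolmogorov complexity. It proves Theorem~\ref{thm:intro}, the characterizations, and the isomorphisms.
\item Section~\ref{sec:limits} proves the matching negative results. In particular, at the threshold $K(y)\ge|y|$ used in \cite{abfl}, every decidable set with a nonuniform many-one reduction to the random strings is in $\Ppoly$.
\end{itemize}

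The heart of the argument is Section~\ref{sec:entropy}. It also explains why the zero-knowledge upper bound does not apply. Our projections are drawn from a distribution that depends on the whole truth table of $f$. An efficient randomized reduction need not be able to sample from it, but a nonuniform reduction can have the samples built in.

Several ingredients have antecedents. Estimating entropy by the Kolmogorov complexity of many samples is a known technique \cite{agmmm,aghr,aht}, and Section~\ref{sec:complete} adapts it. The tables of Section~\ref{sec:code} form a smooth locally decodable code, or equivalently a private information retrieval scheme \cite{cgks,kt}. A recent preprint \cite{psm} gives two-server retrieval from $2^n$ bits with communication $2^{O(\log^2 n)}$, together with private simultaneous messages of quasipolynomial size. The format of its queries suggested the form of Lemma~\ref{lem:degree}. We use none of its results and prove all that we need, but we claim no priority for that lemma or for the resulting code. Retrieval schemes were used for conditional disclosure of secrets in \cite{lvw}. In \cite{qcds}, a many-server scheme is used to prepare two quantum states whose distinguishability depends on the value of an arbitrary function. Section~\ref{sec:parity} can be viewed as a classical counterpart, with a cost exponential in the number of servers.

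\section{Preliminaries}

We refer to \cite{LV} for background on Kolmogorov complexity. Logarithms are in base two, $\mathrm H$ is Shannon entropy, and $\mathrm H_2$ is the binary entropy function. We use the bound $\sum_{i\le \alpha k}\binom ki\le 2^{\mathrm H_2(\alpha)k}$ for $\alpha\le1/2$.

\begin{definition}
A map $\pi:\bits^n\to\bits^N$ is a \emph{projection} if each output bit is one of $0$, $1$, $x_i$, $1-x_i$. We write $A\proj B$ if for every $n$ there is a projection $\pi_n$, with $N$ bounded by a polynomial in $n$, such that $x\in A\iff\pi_n(x)\in B$ for all $x\in\bits^n$. A \emph{random projection} is a random variable whose values are projections.
\end{definition}

No uniformity is required of the family $(\pi_n)$. A \emph{$\Ppoly$ many-one reduction} is a many-one reduction computed by polynomial-size circuits; its output length may depend on the input.

The plain and prefix complexities $C$ and $K$ are defined using arbitrary fixed universal machines, on which our constants may depend. For the resource-bounded measures, the universal machine $U$ must be efficient. That is, it simulates any other machine with a constant increase in description length and a polynomial increase in the relevant resource. Input tapes are read-only and output tapes are write-only. We put
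\begin{align*}
K^t(y)&=\min\{|p| : U(p)\text{ prints $y$ within $t(|y|)$ steps}\},\\
\Kt(y)&=\min\{|p|+\lceil\log\tau\rceil : U(p)\text{ prints $y$ within $\tau$ steps}\},\\
\KS(y)&=\min\{|p|+\sigma : U(p)\text{ prints $y$ in space $\sigma$}\}.
\end{align*}
It makes no difference to our proofs whether $U$ is a plain or a prefix machine, or whether it must print $y$ or, as in \cite{power}, only supply any requested bit of $y$. For each of the five measures $M$ we have $C(y)\le M(y)+O(1)$, and for each integer $a$ there are fewer than $2^a$ strings with $M(y)<a$.

\begin{definition}
A \emph{threshold} is an integer-valued function with $0\le\theta(N)\le N$. Its \emph{margin} is $\mu(N)=\min\{\theta(N),N-\theta(N)\}$. It is \emph{moderate} if, for some $\delta>0$, we have $\mu(N)\ge N^\delta$ for all large $N$. Let
\[
R_M[\theta]=\{y: M(y)\ge\theta(|y|)\}.
\]
\end{definition}

We write $R_M[N/2]$ when $\theta(N)=\lceil N/2\rceil$, and $R_M[N]$ when $\theta(N)=N$. Thresholds need not be computable.

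\begin{definition}
$\SUCC$ is the class of languages $L$ whose $2^n$-bit truth table on inputs of length $n$ has Kolmogorov complexity $n^{O(1)}$.
\end{definition}

This class is closed under complement. The following observation is due to Barzdin (see \cite{LV}).

\begin{proposition}\label{prop:barzdin}
Every computably enumerable set is in $\SUCC$.
\end{proposition}

\begin{proof}
Given $n$ and the number of elements of length $n$, run the enumeration until all of them have appeared.
\end{proof}

\section{How to store a function in an entropy}\label{sec:entropy}

This section proves the following theorem. It makes no assumption on the complexity of $f$.

\begin{theorem}\label{thm:entropy}
For every large enough $n$ there are an integer $\ell=O(n^2\log n)$ and reals $h_0,h_1$ with $h_1-h_0\ge n^{-7}$, such that every $f:\bits^n\to\bits$ has a random projection $Y:\bits^n\to\bits^\ell$ with the following properties. Write $p_x(y)=\Pr[Y(x)=y]$.
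\begin{enumerate}
\item $\mathrm H(Y(x))=h_{f(x)}$ for every $x$.
\item The nonzero values of $p_x$ are within a factor $n$ of one another.
\item The rational number $p_x(y)$ can be computed from $x$ and $y$ in space $n^{O(1)}$, by a fixed algorithm with oracle access to $f$.
\end{enumerate}
\end{theorem}

In the next two subsections all arithmetic is over $\F$. We identify a Boolean function with its multilinear polynomial, and write $z^S=\prod_{l\in S}z_l$.

\subsection{Lowering the degree with one query}

Let $\Omega=\F^n\times\F^{n\times n}$. For $x\in\F^n$ define $\kappa_x:\Omega\to\Omega$ by
\[
\kappa_x(r,A)=(z,W),\qquad\text{where } z=x+r\text{ and } W=A+z\,r^{\mathsf T}.
\]
Thus row $l$ of $W$ is $W_l=A_l+z_lr$. The map $\kappa_x$ is a permutation of $\Omega$, with inverse
\begin{equation}\label{eq:inverse}
r_i=x_i+z_i,\qquad A_{l,i}=W_{l,i}+z_l(x_i+z_i).
\end{equation}
For fixed $(z,W)$, each bit in \eqref{eq:inverse} depends on at most one bit of $x$. Hence $x\mapsto\kappa_x^{-1}(z,W)$ is a projection.

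\begin{lemma}\label{lem:degree}
For every $P:\F^n\to\F$ of degree at most $d$ there is a function $\Phi:\Omega\to\F$ such that, for every fixed $\omega\in\Omega$, the function
\[
x\mapsto P(x)+\Phi(\kappa_x(\omega))
\]
has degree at most $\lfloor 9d/10\rfloor$. Given $d\le n$ and oracle access to $P$, one can evaluate $\Phi$ in space $n^{O(1)}$.
\end{lemma}

A small identity shows the mechanism. If $w_l=\eta_l+z_l\gamma$ for $l=1,2,3$ and $\gamma\in\F$, then
\[
w_1w_2z_3+w_1z_2w_3+z_1w_2w_3=\gamma\, z_1z_2z_3+(\eta_1\eta_2z_3+\eta_1z_2\eta_3+z_1\eta_2\eta_3).
\]
So from $z$ and $w$ alone we obtain $\gamma z_1z_2z_3$, up to an error of degree one in $z$. The terms of degree two cancel because the majority of three equal bits is unaffected by changing one of them. The proof replaces majority by the decoder of a good error-correcting code.

\begin{proof}
Expand $P(z+r)$ as a sum of distinct monomials $z^Sr^T$. Each satisfies $|S|+|T|\le d$. Call a monomial \emph{heavy} if $|S|>9d/10$. For each heavy monomial we will construct $\Phi_{S,T}:\Omega\to\F$ such that, for every fixed $(r,A)$,
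\begin{equation}\label{eq:goal}
\Phi_{S,T}(z,A+zr^{\mathsf T})=z^Sr^T+(\text{a polynomial of degree at most $9d/10$ in $z$}).
\end{equation}
Let $\Phi$ be the sum of these functions. For fixed $(r,A)$, the heavy monomials cancel in $P(z+r)+\Phi(z,A+zr^{\mathsf T})$, which therefore has degree at most $9d/10$ in $z$. Substituting $z=x+r$ does not change the degree.

Fix a heavy monomial, and put $k=|S|$ and $j=\lfloor d/10\rfloor$. Since $d<10k/9$, we have $|T|<k/9$ and $2j<2k/9$.

We first choose vectors $g_l\in\F^n$ for $l\in S$, supported on $T$, such that the word
\[
\gamma(r)=(\ip{g_l}{r})_{l\in S}\in\F^S
\]
has weight greater than $2j$ whenever the restriction $r|_T$ is nonzero. A uniformly random choice works with positive probability. Indeed, for each of the fewer than $2^{k/9}$ nonzero restrictions, $\gamma(r)$ is uniform in $\F^S$. It has weight at most $2j$ with probability at most $2^{(\mathrm H_2(2/9)-1)k}<2^{-k/5}$.

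By linearity, the Hamming balls of radius $j$ about $\gamma(r)$ and $\gamma(r')$ are disjoint unless $r|_T=r'|_T$. We may therefore define $D:\F^S\to\F$ by letting $D(b)=r^T$ if $b$ is within distance $j$ of some $\gamma(r)$, and $D(b)=0$ otherwise. Set
\[
\Phi_{S,T}(z,W)=\sum_{b\in\F^S}D(b)\prod_{l\in S}\bigl(\ip{g_l}{W_l}+z_l(1+b_l)\bigr).
\]

Now fix $(r,A)$, and write $\gamma=\gamma(r)$ and $\eta_l=\ip{g_l}{A_l}$. When $W_l=A_l+z_lr$, the factor indexed by $l$ equals $\eta_l+z_l(1+b_l+\gamma_l)$. Here $1+b_l+\gamma_l$ is the indicator of $b_l=\gamma_l$. Expanding the product gives
\[
\Phi_{S,T}(z,A+zr^{\mathsf T})=\sum_{J\subseteq S}\eta^Jz^{S\setminus J}\sum_{b\,:\ b_l=\gamma_l\text{ for all }l\notin J}D(b).
\]
If $|J|\le j$, the inner sum has $2^{|J|}$ terms, all equal to $r^T$. So $J=\emptyset$ contributes $z^Sr^T$, and the sets with $1\le|J|\le j$ contribute nothing. Every other $J$ contributes a term of degree at most $k-j-1<9d/10$ in $z$. This proves \eqref{eq:goal}.

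For the space bound, take the lexicographically first valid choice of the $g_l$. This choice, the values of $D$, and all the sums above can be computed by exhaustive search over objects of polynomial length. Each coefficient of $P(z+r)$ is a sum of values of $P$, by M\"obius inversion.
\end{proof}

\subsection{A code with logarithmically many queries}\label{sec:code}

Let $m=\lfloor\log_{10/9}n\rfloor+1$. For $\rho=(\rho_1,\dots,\rho_m)\in\Omega^m$ define $Q_0(x,\rho)=\rho$ and
\[
Q_i(x,\rho)=(\rho_1,\dots,\rho_{i-1},\kappa_x(\rho_i),\rho_{i+1},\dots,\rho_m)\qquad(1\le i\le m).
\]
Each $Q_i(x,\cdot)$ is a permutation of $\Omega^m$, and we denote its inverse by $Q_i^{-1}(x,\cdot)$. By \eqref{eq:inverse}, the map $x\mapsto Q_i^{-1}(x,w)$ is a projection for each fixed $i$ and $w$.

\begin{lemma}\label{lem:code}
For every $f:\F^n\to\F$ there are functions $a_0,\dots,a_m:\Omega^m\to\F$ such that
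\[
f(x)=\sum_{i=0}^m a_i(Q_i(x,\rho))\qquad\text{for all $x$ and $\rho$.}
\]
They can be evaluated in space $n^{O(1)}$ with oracle access to $f$.
\end{lemma}

\begin{proof}
Let $d_0=n$ and $d_i=\lfloor9d_{i-1}/10\rfloor$, so that $d_m=0$. We define polynomials $P_i[\rho_1,\dots,\rho_i]$ in $x$ of degree at most $d_i$, starting from $P_0=f$. Let $\Phi_i[\rho_1,\dots,\rho_{i-1}]$ be the function that Lemma~\ref{lem:degree} provides for $P_{i-1}[\rho_1,\dots,\rho_{i-1}]$ and the bound $d_{i-1}$. Put
\[
P_i[\rho_1,\dots,\rho_i](x)=P_{i-1}[\rho_1,\dots,\rho_{i-1}](x)+\Phi_i[\rho_1,\dots,\rho_{i-1}](\kappa_x(\rho_i)).
\]
The last polynomial $P_m[\rho]$ is a constant, which we call $a_0(\rho)$. For $i\ge1$ let
\[
a_i(w)=\Phi_i[w_1,\dots,w_{i-1}](w_i).
\]
Adding the $m$ defining equations gives the identity. The recursion has depth $m$ and uses polynomial space at each level.
\end{proof}

\subsection{Reading a parity from a single sample}\label{sec:parity}

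A sample $(i,w,a_i(w))$ can be drawn without knowing $x$. Once $x$ is known, $w$ determines a string $\rho$, and the sample is one of the $m+1$ terms of the corresponding sum in Lemma~\ref{lem:code}. We will draw only terms whose masked value is $1$, and then output $\rho$ while omitting $i$. The probability of an output is then proportional to the number of its terms that equal $1$. This number is always even if $f(x)=0$, and always odd if $f(x)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $q=m+1$, and let $E\subseteq\F^q$ be the set of vectors $\xi=(\xi_0,\dots,\xi_m)$ of even weight. By omitting $\xi_0$ we identify $\Omega^m\times E$ with $\bits^\ell$, where $\ell=m(n^2+n+1)$.

Call a triple $(i,w,\xi)\in\{0,\dots,m\}\times\Omega^m\times E$ \emph{admissible} if $a_i(w)\oplus\xi_i=1$. Since $q\ge2$, each coordinate $\xi_i$ is balanced on $E$, so there are exactly $q2^{\ell-1}$ admissible triples. Choose one uniformly and let
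\[
Y(x)=\bigl(Q_i^{-1}(x,w),\ \xi\bigr).
\]
This is a random projection.

Fix $x$. For $(\rho,\xi)\in\Omega^m\times E$, define $b=b(\rho,\xi)\in\F^q$ by $b_i=a_i(Q_i(x,\rho))\oplus\xi_i$, and let $|b|$ be its weight. For each $i$, exactly one triple with first entry $i$ would give the output $(\rho,\xi)$, namely $(i,Q_i(x,\rho),\xi)$. It is admissible if and only if $b_i=1$. Therefore
\begin{equation}\label{eq:prob}
p_x(\rho,\xi)=2^{-\ell}\cdot\frac{2|b|}{q}.
\end{equation}
This gives property (2), since $q\le n$ for large $n$. Together with Lemma~\ref{lem:code}, it gives property (3).

By Lemma~\ref{lem:code}, for each fixed $\rho$ the map $\xi\mapsto b$ is a bijection from $E$ onto the $2^m$ vectors of parity $f(x)$. So \eqref{eq:prob} shows that $\mathrm H(Y(x))=h_{f(x)}$, where
\[
h_\beta=\ell-2^{-m}\sum_{\substack{1\le k\le q\\ k\equiv\beta\ (\mathrm{mod}\ 2)}}\binom qk\frac{2k}{q}\log\frac{2k}{q}.
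\]
These two numbers depend only on $n$.

It remains to separate them. We use $k\binom qk=q\binom m{k-1}$, then $\sum_j(-1)^j\binom mj=0$, and then the integral $\ln a=\int_0^\infty(e^{-u}-e^{-au})\,du/u$:
\begin{align*}
h_1-h_0&=-2^{1-m}\sum_{j=0}^m(-1)^j\binom mj\log\frac{2(j+1)}{q}\\
&=-2^{1-m}\sum_{j=0}^m(-1)^j\binom mj\log(j+1)
=\frac{2^{1-m}}{\ln2}\int_0^\infty e^{-u}(1-e^{-u})^m\,\frac{du}{u}.
\end{align*}
Since $1/u\ge e^{-u}$, the last integral is at least $\int_0^1v(1-v)^m\,dv=1/((m+1)(m+2))$. Also $2^{m-1}\le n^{1/\log(10/9)}\le n^{6.6}$. Hence $h_1-h_0\ge n^{-7}$ for large $n$.
\end{proof}

\section{Completeness under Projections}\label{sec:complete}

All of our hardness results follow from one statement about finite functions. A \emph{program for $f$} is a program, for a fixed efficient universal interpreter, that outputs $f(x)$ on each input $x\in\bits^n$.

\begin{theorem}\label{thm:main}
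There are a prefix machine $V$ and a constant $c$ with the following property. Let $s\ge\max\{n,c\}$ be an integer. Suppose that $f:\bits^n\to\bits$ has a program of length at most $s$ that runs in time $\tau$ and space $\sigma$. Let $\theta\le N\le2^s$ be integers with $\mu=\min\{\theta,N-\theta\}\ge s^{2c}$. Then there is a projection $\pi:\bits^n\to\bits^N$ such that, for every $x$:
\begin{enumerate}
\item If $f(x)=1$, then $C(\pi(x))\ge\theta+\mu/s^c$.
\item If $f(x)=0$, then $V$ prints $\pi(x)$ from a description of length at most $\theta-\mu/s^c$, in time $2^{s^c}\tau^c$ and space $(s+\sigma)^c$.
\end{enumerate}
\end{theorem}

We concatenate independent samples from Theorem~\ref{thm:entropy}. They are grouped into blocks of a fixed polynomial length, so that the space and the logarithm of the time needed for decoding are small compared with the gap.

\begin{proposition}\label{prop:block}
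There is a constant $c_0$ such that for all large $n$ there are positive integers $k,\lambda$, with $k+4\le\lambda\le n^{c_0}$, for which the following holds. For every $f:\bits^n\to\bits$ there are a random projection $\Pi:\bits^n\to\bits^\lambda$ and sets $\mathcal T_x\subseteq\bits^\lambda$ such that:
\begin{enumerate}
\item[(a)] $\Pr[\Pi(x)\notin\mathcal T_x]\le2^{-n^2}$ for every $x$.
\item[(b)] If $f(x)=1$, then $\Pr[\Pi(x)=y]\le2^{-k-4}$ for all $y\in\mathcal T_x$.
\item[(c)] If $f(x)=0$, then $|\mathcal T_x|\le2^k$. In this case a fixed algorithm, given $x$, $k$ and oracle access to $f$, decides membership in $\mathcal T_x$ in space $n^{c_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi$ be the concatenation of $\nu=n^{17}$ independent copies of $Y$. Put $\lambda=\nu\ell$, $\Delta=h_1-h_0$, and $k=\lfloor\nu(h_0+h_1)/2\rfloor-2$. For large $n$,
\[
k\ge\nu h_0+\nu\Delta/4\qquad\text{and}\qquad k+4\le\nu h_1-\nu\Delta/4\le\lambda.
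\]
Let $I_x(y)=-\log\Pr[\Pi(x)=y]$. Define $\mathcal T_x=\{y:I_x(y)\le k\}$ if $f(x)=0$, and $\mathcal T_x=\{y:I_x(y)\ge k+4\}$ if $f(x)=1$. Part (b) and the size bound in (c) are immediate. The membership test comes from Theorem~\ref{thm:entropy}(3).

The random variable $I_x(\Pi(x))$ is a sum of $\nu$ independent terms. Each has mean $h_{f(x)}$ and lies in an interval of length $\log n$. By Hoeffding's inequality,
\[
\Pr[\Pi(x)\notin\mathcal T_x]\le\exp\Bigl(-\frac{\nu\Delta^2}{8\log^2n}\Bigr)\le\exp\Bigl(-\frac{n^3}{8\log^2n}\Bigr)\le2^{-n^2}.\qedhere
\]
\end{proof}

\subsection{Construction of the projection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n=s$, by adding dummy variables and setting them to zero at the end. We take $c$ sufficiently large; none of the implied constants below depends on it. Apply Proposition~\ref{prop:block}, and let
\[
B=\lfloor\mu/\lambda\rfloor,\qquad u=\theta-B(k+2).
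\]
Then $B\ge\mu/s^c\ge s^c$. We have $u\ge0$ because $B(k+2)\le B\lambda\le\theta$, and $B\lambda+u\le\mu+\theta\le N$.

Independently choose copies $\Pi_1,\dots,\Pi_B$ of $\Pi$ and a uniform string $v\in\bits^u$. Set
\[
\pi(x)=\Pi_1(x)\cdots\Pi_B(x)\;v\;0^{N-B\lambda-u}.
\]
Let $\mathcal G$ be the event that $\Pi_j(x)\in\mathcal T_x$ for all $j$ and all $x$.

\begin{claim}
With positive probability, $\mathcal G$ holds and $C(\pi(x))\ge\theta+B$ for every $x$ with $f(x)=1$.
\end{claim}

By (a), $\mathcal G$ fails with probability at most $B2^s2^{-s^2}\le2^{2s-s^2}$. Fix $x$ with $f(x)=1$. By (b), a given string whose $B$ blocks all lie in $\mathcal T_x$ equals $\pi(x)$ with probability at most
\[
2^{-B(k+4)-u}=2^{-\theta-2B}.
\]
Fewer than $2^{\theta+B}$ strings have complexity below $\theta+B$. So the probability that $\mathcal G$ holds and $C(\pi(x))<\theta+B$ is at most $2^{-B}$. The total probability of failure is at most $2^{2s-s^2}+2^{s-B}<1$, which proves the claim.

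Fix such an outcome. It satisfies (1). For (2), let $f(x)=0$, and describe $\pi(x)$ by:
\begin{itemize}
\item a self-delimiting header of $O(s)$ bits, containing the program, its input length, $x$, and the numbers $s,N,\theta,k,\lambda$;
\item for each $j$, the lexicographic rank of $\Pi_j(x)$ in $\mathcal T_x$, written in exactly $k$ bits;
\item the string $v$.
\end{itemize}
The total length is $Bk+u+O(s)=\theta-2B+O(s)\le\theta-B$. The header determines this length, and $V$ halts only on inputs of the length that their header specifies. Thus $V$ is a prefix machine.

To recover a block, $V$ runs through $\bits^\lambda$ and counts elements of $\mathcal T_x$. It uses the test in (c), and answers the queries of that test by running the program. It reuses its space from one block to the next, and there are at most $2^s$ blocks. The total time is $2^{s^{O(1)}}\tau^{O(1)}$ and the space is $(s+\sigma)^{O(1)}$.
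\end{proof}

\subsection{The sets reducible to the random strings}

\begin{theorem}\label{thm:char}
Let $\theta$ be a moderate threshold with margin $\mu$, and let $0<\varepsilon\le1/2$. Let the measure $M$ and the class $\mathcal C$ be given by any row of this table:
\[
\begin{array}{l|l}
M&\mathcal C\\\hline
C\text{ or }K&\SUCC\\
\Kt&\EXP/\poly\\
K^t,\text{ where }2^{N^{\Omega(1)}}\le t(N)\le2^{N^{O(1)}}&\EXP/\poly\\
\KS&\PSPACE/\poly
\end{array}
\]
Then the following are equivalent for a language $L$.
\begin{enumerate}
\item $L\in\mathcal C$.
\item There are projections $\pi_n:\bits^n\to\bits^N$ of polynomial length such that
\begin{align*}
x\in L&\implies M(\pi_n(x))\ge\theta(N)+\mu(N)^{1-\varepsilon},\\
x\notin L&\implies M(\pi_n(x))<\theta(N)-\mu(N)^{1-\varepsilon}.
\end{align*}
\item $L\proj R_M[\theta]$.
\item $L$ has polynomial-size circuits with oracle gates for $R_M[\theta]$.
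\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (4).

Assume (1). For a polynomial $s=s(n)$, which we are free to enlarge, the restriction of $L$ to length $n$ has a program of length at most $s$. For $\EXP/\poly$ we may take $\tau\le2^s$, and for $\PSPACE/\poly$ we may take $\sigma\le s$. In these cases the universal machine simulates the computation in Theorem~\ref{thm:main}(2) in time $2^{s^{c'}}$, or in space $s^{c'}$, respectively, for a constant $c'$.

Let $N=s^a$. Choose the integer constant $a$ so large that, for all large $s$, we have $\mu(N)^\varepsilon\ge s^{\max\{2c,c'\}}$ and, in the third row, $t(N)\ge2^{s^{c'}}$. Enlarge $s$ so that these inequalities and $N\le2^s$ hold for every $n$. Apply Theorem~\ref{thm:main} with $\theta=\theta(N)$ and $\mu=\mu(N)$. Its gap satisfies $\mu/s^c\ge3\mu^{1-\varepsilon}$. The charge for time or space in $\Kt$ or $\KS$ is at most $s^{c'}\le\mu^{1-\varepsilon}$, and changing machines costs $O(1)$. This gives (2).

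Assume (4), and let the polynomial $p(n)$ bound the size of the circuit. Take as advice the circuit and the values $\theta(0),\dots,\theta(p(n))$. For $\Kt$ and $K^t$, exhaustive search answers the queries in exponential time. For $\KS$, it answers them in polynomial space. For $C$ and $K$, add to the advice the number of strings of length at most $p(n)$ outside $R_M[\theta]$. These strings can then be enumerated to completion, so the advice determines the truth table of $L$ at length $n$. In each case $L\in\mathcal C$.
\end{proof}

Theorem~\ref{thm:intro} follows by applying this to the complement of $L$, with $\theta(N)=\lceil N/2\rceil$ and a smaller $\varepsilon$, and using Proposition~\ref{prop:barzdin}.

The third row shows that $R_{K^t}[N/2]$ is complete for $\EXP$ under projections when $t(N)=2^{N^2}$. In contrast, Buhrman and Mayordomo \cite{bm} showed that the exponential-time random strings are not complete for $\EXP$ under uniform polynomial-time Turing reductions. For the very large time bounds studied in \cite{abfl}, we obtain every decidable set.

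\begin{corollary}
Let $L$ be decidable and $\theta$ moderate. There are a computable function $t_0$ and a single family of polynomial-size projections that reduces $L$ to $R_K[\theta]$ and to $R_{K^t}[\theta]$ for every $t\ge t_0$.
\end{corollary}

\begin{proof}
Run the preceding proof with a fixed decision procedure for $L$ as the program. Its running time has a computable nondecreasing bound $\tau(n)$. Since $n\le s\le N$, the time to decode the short descriptions is bounded by a computable function of $N$. The lower bound on $C$ applies to $K$, and $K^t\ge K$ when both use the same machine.
\end{proof}

Agrawal, Allender and Rudich \cite{aar} proved the following. If a class is closed under uniform $\mathrm{NC}^1$ many-one reductions, then all sets complete for it under nonuniform $\AC$ many-one reductions are isomorphic, by bijections computable and invertible by nonuniform $\AC$ circuits of depth three. Call such sets \emph{$\AC$-isomorphic}.

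\begin{corollary}\label{cor:iso}
The sets $\{y:C(y)<|y|/2\}$ and $\{y:K(y)<|y|/2\}$ are $\AC$-isomorphic to the halting problem. The set $R_{\Kt}[N/2]$ is $\AC$-isomorphic to every set complete for $\EXP$ under $\AC$ reductions. The same holds for $R_{\KS}[N/2]$ and $\PSPACE$.
\end{corollary}

\begin{proof}
These sets belong to $\mathrm{CE}$, $\EXP$ and $\PSPACE$ respectively, and they are hard for these classes under projections by Theorem~\ref{thm:intro}. The halting problem, in its usual encoding by pairs of a machine and an input, is also complete for $\mathrm{CE}$ under projections. All three classes have the required closure property.
\end{proof}

\section{Limits on the Gap and the Threshold}\label{sec:limits}

The gap in Theorem~\ref{thm:intro} cannot be raised to $N^{1-o(1)}$, even when $L$ is the parity function. This follows from a simple sensitivity argument; see \cite{aiv} for related results about $\AC$ reductions.

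\begin{proposition}
Let $M\in\{C,K\}$ and fix $a\ge1$. For every projection $\pi:\bits^n\to\bits^N$ with $n\ge2$ and $N\le n^a$, there is a variable whose negation never changes $M(\pi(x))$ by more than $O(N^{1-1/(2a)})$.
\end{proposition}

\begin{proof}
Some variable occurs in at most $N/n$ output positions, and negating it flips exactly those positions. They can be described in $N\mathrm H_2(1/n)+O(\log N)$ bits. Finally, $\mathrm H_2(1/n)=O(n^{-1/2})=O(N^{-1/(2a)})$.
\end{proof}

We next show that the threshold must have a polynomial margin. The idea that a large set of queries can be made to contain a compressible string comes from the work of Allender, Buhrman and Kouck\'y on uniform monotone reductions \cite{abk}. We apply it to all small circuits at once. Circuit size here counts inputs and outputs.

\begin{theorem}\label{thm:threshold}
Let $M\in\{C,K\}$, let $\theta$ be any threshold, and put $\mu^*(S)=\max_{N\le S}\mu(N)$. Suppose that a decidable set $L$ is many-one reducible to $R_M[\theta]$ by circuits of size $S(n)$. Then $L$ has circuits of size $2^{\mu^*(S(n))}S(n)^{O(1)}$.
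\end{theorem}

\begin{proof}
Fix a large $n$, let $S=S(n)$, and let $g$ be the reduction on inputs of length $n$. We show, for each $N\le S$, that $g$ has at most $2^{\mu(N)}S^{O(1)}$ distinct nonrandom outputs of length $N$, or at most that many distinct random ones. A circuit for $L$ then computes $g(x)$ and looks it up in the appropriate list.

If $\mu(N)=\theta(N)$, there are fewer than $2^{\mu(N)}$ nonrandom strings of length $N$ in all. So assume that $\mu(N)=N-\theta(N)$. Let $e=\mu(N)+b\lceil\log S\rceil$, for an integer constant $b$ chosen below. If $e\ge N$, there are at most $2^e$ strings of length $N$, and we are done.

Otherwise, for each circuit $g'$ of size at most $S$, put
\[
G(g')=\{g'(x):x\in L\cap\bits^n\}\cap\bits^N.
\]
Call this set \emph{large} if it has at least $2^eS^3$ elements. There are at most $2^{S^2}$ such circuits. A sample of $2^{N-e}$ independent uniform strings misses a given large set with probability at most $\exp(-S^3)$. Hence some set $X\subseteq\bits^N$ of size at most $2^{N-e}$ meets every large $G(g')$.

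Since $L$ is decidable, the first such $X$ can be computed from $n,N,S,e$, all of which are at most $S$. So every $y\in X$ satisfies
\[
M(y)\le N-e+O(\log S)=\theta(N)-b\lceil\log S\rceil+O(\log S),
\]
where the implied constant does not depend on $b$. For large enough $b$, every element of $X$ is nonrandom. But $G(g)$ is exactly the set of random outputs of $g$ of length $N$. It is therefore disjoint from $X$, and so it is not large.
\end{proof}

\begin{corollary}
Let $M\in\{C,K\}$, for any universal machine.
\begin{enumerate}
\item A decidable set has a $\Ppoly$ many-one reduction to $R_M[N]$ if and only if it is in $\Ppoly$.
\item If $\mu(N)\le N^{o(1)}$, then neither the halting problem nor its complement has a $\Ppoly$ many-one reduction to $R_M[\theta]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:threshold} with $\mu=0$; the converse is trivial. For (2), either reduction would give a $\Ppoly$ many-one reduction from every decidable set. Every decidable set would then have circuits of size $2^{n^{o(1)}}$. But exhaustive search defines a decidable set that requires size $\Omega(2^n/n)$.
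\end{proof}

\section{Conclusion}

At moderate thresholds, nonuniform reductions to the random strings gain nothing from adaptivity, from multiple queries, or from computation. Projections already have their full power, for every universal machine. At the threshold $K(y)\ge|y|$, by contrast, a many-one reduction gives no help with any decidable problem.

Two questions remain. The truth-table reductions of \cite{power} work for any oracle that separates complexity $N^\varepsilon$ from complexity $N/2$. Projections cannot tolerate such a gap, but we do not know whether general $\Ppoly$ many-one reductions can, even if the gap is only a constant factor.

Second, our short descriptions are decoded with the tables of Lemma~\ref{lem:code}, whose entries are sums of exponentially many values of $f$. This is harmless for $\Kt$ and $\KS$, but it means that we obtain no $\mathrm{NP}$-hardness for polynomial-time-bounded complexity. Is there a version of Theorem~\ref{thm:entropy} for satisfiability in which the low-entropy samples can be decompressed in polynomial time from a satisfying assignment?

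\begin{thebibliography}{99}

\bibitem{aar}
M.~Agrawal, E.~Allender, and S.~Rudich.
Reductions in circuit complexity: an isomorphism theorem and a gap theorem.
\emph{J. Comput. Syst. Sci.}, 57(2):127--143, 1998.

\bibitem{abfl}
E.~Allender, H.~Buhrman, L.~Friedman, and B.~Loff.
Reductions to the set of random strings: the resource-bounded case.
\emph{Logical Methods in Computer Science}, 10(3:5):1--18, 2014.

\bibitem{abk}
E.~Allender, H.~Buhrman, and M.~Kouck\'y.
What can be efficiently reduced to the Kolmogorov-random strings?
\emph{Ann. Pure Appl. Logic}, 138:2--19, 2006.

\bibitem{power}
E.~Allender, H.~Buhrman, M.~Kouck\'y, D.~van Melkebeek, and D.~Ronneburger.
Power from random strings.
\emph{SIAM J. Comput.}, 35(6):1467--1493, 2006.

\bibitem{aghr}
E.~Allender, J.~Gouwar, S.~Hirahara, and C.~Robelle.
Cryptographic hardness under projections for time-bounded Kolmogorov complexity.
In \emph{Proc. ISAAC}, 2021. ECCC TR21-010.

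\bibitem{agmmm}
E.~Allender, J.~Grochow, D.~van Melkebeek, C.~Moore, and A.~Morgan.
Minimum circuit size, graph isomorphism, and related problems.
\emph{SIAM J. Comput.}, 47(4):1339--1372, 2018.

\bibitem{aht}
E.~Allender, S.~Hirahara, and H.~Tirumala.
Kolmogorov complexity characterizes statistical zero knowledge.
In \emph{Proc. ITCS}, 2023. ECCC TR22-127.

\bibitem{aiv}
E.~Allender, R.~Ilango, and N.~Vafa.
The non-hardness of approximating circuit size.
In \emph{Proc. CSR}, 2019.

\bibitem{bm}
H.~Buhrman and E.~Mayordomo.
An excursion to the Kolmogorov random strings.
\emph{J. Comput. Syst. Sci.}, 54(3):393--399, 1997.

\bibitem{cgks}
B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan.
Private information retrieval.
\emph{J. ACM}, 45(6):965--981, 1998.

\bibitem{hirahara}
S.~Hirahara.
Unexpected power of random strings.
In \emph{Proc. ITCS}, 2020.

\bibitem{kt}
J.~Katz and L.~Trevisan.
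On the efficiency of local decoding procedures for error-correcting codes.
In \emph{Proc. STOC}, 2000.

\bibitem{LV}
M.~Li and P.~Vit\'anyi.
\emph{An Introduction to Kolmogorov Complexity and Its Applications}.
Springer, third edition, 2008.

\bibitem{lvw}
T.~Liu, V.~Vaikuntanathan, and H.~Wee.
Conditional disclosure of secrets via non-linear reconstruction.
In \emph{Proc. CRYPTO}, 2017.

\bibitem{mil1}
A.~Milovanov.
On the computational power of $C$-random strings.
arXiv:2409.04448, 2024.

\bibitem{mil2}
A.~Milovanov.
Limit on the computational power of $C$-random strings.
arXiv:2605.16261, 2026.

\bibitem{ss}
M.~Saks and R.~Santhanam.
On randomized reductions to the random strings.
In \emph{Proc. CCC}, 2022. ECCC TR22-074.

\bibitem{qcds}
\emph{Conditional disclosure of secrets with polynomial randomness and quantum communication}.
Preprint, arXiv:2612.12420, 2026.

\bibitem{psm}
\emph{Quasipolynomial-size private simultaneous messages, improved PIR and LDC}.
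Preprint, arXiv:2612.15483, 2026.

\end{thebibliography}

\end{document}
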